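\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\title{About the Regularity of Arrangements of Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unions of $n$ varieties in a fixed projective space $\PP^N$, each defined by equations of bounded degree, and ask how the Castelnuovo--Mumford regularity grows with $n$. For linear spaces, Derksen and Sidman proved the bound $n$, and Conca and Herzog proved the same bound for the product of the ideals.

We show that no linear bound holds once quadratic equations are allowed. For intersections and for products of ideals, the worst case is $n^{2^{\Theta(N)}}$. The main tool is a lemma that places the kernel of a matrix of linear forms inside the ideal of an arrangement of quadrics and linear spaces, using seven additional variables. Superlinear growth starts in $\PP^4$, where $n$ smooth quadric surfaces through a line can require an equation of degree about $\sqrt2\,n^{3/2}$.

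In the other direction, we prove a linear bound whenever only boundedly many of the varieties contain any one curve.
\end{abstract}

\section{Introduction}
Castelnuovo--Mumford regularity is the standard measure for the complexity of a homogeneous ideal. Let $K$ be an algebraically closed field of any characteristic. For a finitely generated graded module $M$ over a polynomial ring over $K$, put
\[
t_i(M)=\max\{j \mid \Tor_i(M,K)_j\neq0\},\qquad \reg M=\max_i\,(t_i(M)-i).
\]
Thus $t_0(M)$ is the largest degree of a minimal generator, and $t_1(M)$ is the largest degree of a minimal relation.

Regularity can be very large in general, but it is small for some ideals that are built from simple pieces. Let $I_1,\dots,I_n$ be generated by linear forms. Then
\begin{equation}\label{eq:linear}
\reg(I_1\cap\dots\cap I_n)\le n\qquad\text{and}\qquad \reg(I_1\cdots I_n)\le n .
\end{equation}
The first bound was conjectured by Sturmfels and proved by Derksen and Sidman \cite{DS02}. The second is due to Conca and Herzog \cite{CH}. For generic subspaces, the first bound was recently improved in \cite{CT,HHT}.

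\subsection{Arrangements of Bounded Degree}
An \emph{arrangement} is a finite union $X=X_1\cup\dots\cup X_n$ of proper irreducible subvarieties of $\PP^N$, called its \emph{members}. Its ideal is $I(X)=\bigcap_i I(X_i)$. A \emph{quadric} is an irreducible quadric hypersurface in a linear subspace of $\PP^N$. The ideal of a quadric is a complete intersection of regularity two.

Both bounds in \eqref{eq:linear} can be read as the bound $\sum_i\reg I_i$. Conca and Herzog \cite{CH} asked whether this subadditivity extends to complete intersections. It holds for two arbitrary ideals whose zero sets meet in finitely many points \cite{Sid,Cav}. Chardin, Minh and Trung \cite{CMT} proved it for two monomial complete intersections and gave counterexamples with two non-monomial ones. Examples with two ideals leave the dependence on $n$ undecided, and this dependence is our subject.

\begin{quote}
\textbf{Question.} Fix $N$ and $\delta$, and let $I_1,\dots,I_n\subseteq K[x_0,\dots,x_N]$ be generated in degrees at most $\delta$. Do their intersection and their product have regularity $O(n)$? If not, what is the growth?
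\end{quote}

If the ideals come from a fixed finite list, then products do have linearly bounded regularity. For powers this is the theorem of Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{Kod}; see \cite{BCH} for several ideals. Reduced schemes of large regularity are known from the counterexamples to the Eisenbud--Goto conjecture \cite{EG} by McCullough and Peeva \cite{MP}, Choe \cite{Choe}, and Han and Kwak \cite{HK}. Those varieties are irreducible, so they do not decide what happens when many simple pieces are put together. We are not aware of an earlier answer to the Question for $\delta\ge2$ and general $N$.

\subsection{Worst-Case Bounds and Strands}
We use two known results on arbitrary ideals. In characteristic zero, the first one goes back to Galligo and Giusti.

\begin{theorem}[Caviglia, Sbarra \cite{CS}]\label{thm:CS}
A homogeneous ideal in $m\ge2$ variables that is generated in degrees at most $D$ has regularity at most $(2D)^{2^{m-2}}$.
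\end{theorem}

\begin{theorem}[Mayr, Meyer \cite{MM}; Bayer, Stillman \cite{BS}]\label{thm:MM}
There is an absolute integer constant $c$ such that for all integers $r\ge1$, $d\ge2$ and $m\ge cr$, some homogeneous ideal $J\subseteq K[z_1,\dots,z_m]$ is generated in degrees at most $d+c$ and has $t_1(J)\ge d^{2^r}$.
\end{theorem}

Suppose that the variables of a polynomial ring $S$ are divided into groups $y^{(1)},\dots,y^{(g)}$ and one further group $z$, and put $A=K[z]$. Let $I\subseteq S$ be homogeneous in each group separately. For $k\in\mathbb{Z}_{\ge0}^g$, the \emph{strand} $I_{[k]}$ consists of the elements of $I$ that are homogeneous of degree $k_l$ in $y^{(l)}$ for every $l$. It is a finitely generated $A$-module, graded by the degree in $z$. The following observation is standard.

\begin{lemma}\label{lem:strand}
For all $i$ and $k$ we have $t_i(I_{[k]})\le t_i(I)$, where the left side is taken over $A$ and the right side over $S$. In particular, $\reg I_{[k]}\le\reg I$.
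\end{lemma}
\begin{proof}
The minimal free resolution of $I$ is multigraded. Its $i$-th term is a sum of modules $S(-k',-j)$ with $k'\ge0$, and hence with $j\le t_i(I)$. Taking the part of multidegree $k$ is exact, and it turns $S(-k',-j)$ into a finite sum of copies of $A(-j)$. This gives a free resolution of $I_{[k]}$ whose $i$-th term is generated in degrees at most $t_i(I)$.
\end{proof}

\subsection{Our Results}
Our main tool says that the strands of an arrangement of quadrics and linear spaces are as complicated as arbitrary linear systems.

\begin{lemma}\label{lem:main}
Let $\Phi$ be an $a\times b$ matrix of nonzero linear forms in $A=K[z_1,\dots,z_m]$, with nonzero kernel $\ker\Phi\subseteq A^b$. Then there is an arrangement $X\subseteq\PP^{m+6}$ of $ab$ quadrics and $a$ linear spaces such that a strand of $I(X)$ is isomorphic to
\[
(\ker\Phi\otimes_A A[z_0])(-1).
\]
In particular, $t_0(I(X))>t_0(\ker\Phi)$.
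\end{lemma}

The number of additional variables does not depend on the size of $\Phi$. The idea of planting a prescribed module in an ideal also underlies the constructions of Ullery \cite{Ull} and of McCullough and Peeva \cite{MP}. In Lemma~\ref{lem:main} the scheme is reduced and each component has degree at most two.

The lemma gives a negative answer to the Question. For every large $N$, the ideal of $n$ quadrics and linear spaces in $\PP^N$ can need a generator of degree $n^{2^{\Omega(N)}}$ (Theorem~\ref{thm:lower}). An upper bound of the form $n^{2^{O(N)}}$ holds for every fixed $\delta$ (Theorem~\ref{thm:upper}). A second construction gives the same lower bound for products of ideals generated in degrees at most two (Theorem~\ref{thm:product}). So both statements in \eqref{eq:linear} change from $n$ to $n^{2^{\Theta(N)}}$ when $\delta$ changes from one to two. We do not determine the constant in $\Theta(N)$.

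We also locate the first failure of linear growth. In $\PP^4$, the ideal of $n$ smooth quadric surfaces through a common line can need a generator of degree about $\sqrt2\,n^{3/2}$ (Theorem~\ref{thm:P4}). A curve lying on many members is necessary for this. If no curve lies on more than $h$ members, then the regularity is at most $\delta n+C$, where $C$ depends only on $N$, $\delta$ and $h$ (Theorem~\ref{thm:curve}). Together, these results decide exactly for which dimensions and degrees the regularity of arrangements grows linearly (Corollary~\ref{cor:class}).

\section{The Regularity of Arrangements of Quadrics}
We begin with the application of Lemma~\ref{lem:main}. It needs matrices with complicated kernels, which the next lemma provides. Both lemmas are proved later in this section.

\begin{lemma}\label{lem:matrix}
There are absolute constants $\eta>0$ and $m_0$ with the following property. For every $m\ge m_0$ and all $n$ that are large enough in terms of $m$, there is an $a\times b$ matrix $\Phi$ of nonzero linear forms in $m$ variables with $3ab\le n$ and $t_0(\ker\Phi)\ge n^{2^{\eta m}}$.
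\end{lemma}

For the rest of the paper, put $\varepsilon=\eta/2$ and $N_0=\max\{m_0+6,12\}$.

\begin{theorem}\label{thm:lower}
For every $N\ge N_0$ and all sufficiently large $n$, there is an arrangement of at most $n$ quadrics and linear spaces in $\PP^N$ whose ideal has a minimal generator of degree at least $n^{2^{\varepsilon N}}$.
\end{theorem}
\begin{proof}
Take $\Phi$ from Lemma~\ref{lem:matrix} with $m=N-6\ge N/2$. The arrangement of Lemma~\ref{lem:main} has $ab+a\le n$ members, and $t_0(I(X))>n^{2^{\eta m}}\ge n^{2^{\varepsilon N}}$.
\end{proof}

\subsubsection*{The Upper Bound}
For an upper bound we express the intersection through a strand, using only two new variables.

\begin{theorem}\label{thm:upper}
Let $N\ge1$, and let $I_1,\dots,I_n$ be nonzero proper homogeneous ideals of $R=K[x_0,\dots,x_N]$, generated in degrees at most $\delta$. Then
\[
\reg(I_1\cap\dots\cap I_n)\le\bigl(2(n+\delta)\bigr)^{2^{N+1}},\qquad
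\reg(I_1\cdots I_n)\le(2n\delta)^{2^{N-1}}.
\]
\end{theorem}
\begin{proof}
The second bound and the case $n=1$ follow directly from Theorem~\ref{thm:CS}. Let $n\ge2$, and let $\mu_1,\dots,\mu_n$ be the monomials of degree $n-1$ in new variables $y_0,y_1$. The ideal
\[
J=(\mu_1+\dots+\mu_n)+\sum_i\mu_iI_i\,R[y_0,y_1]
\]
is generated in degrees at most $n-1+\delta$, in $N+3$ variables. Its strand $W=J_{[n-1]}$ is the submodule $R\cdot(1,\dots,1)+\bigoplus_iI_i$ of $R^n$. By Lemma~\ref{lem:strand} and Theorem~\ref{thm:CS},
\[
\reg W\le\bigl(2(n-1+\delta)\bigr)^{2^{N+1}}.
\]
The map $(g,f_1,\dots,f_n)\mapsto(g+f_1,\dots,g+f_n)$ gives an exact sequence
\[
0\longrightarrow\bigcap_iI_i\longrightarrow R\oplus\bigoplus_iI_i\longrightarrow W\longrightarrow0 .
\]
Hence $\reg\bigcap_iI_i\le\max\{\max_i\reg I_i,\ \reg W+1\}$. Applying Theorem~\ref{thm:CS} to each $I_i$ finishes the proof.
\end{proof}

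\subsection{About Matrices of Linear Forms}
We pass from an ideal to a matrix of linear forms by truncation.

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Let $m\ge c$, and put
\[
r=\lfloor m/c\rfloor,\qquad d=\lfloor n^{1/(3m)}\rfloor,\qquad D=d+c .
\]
Let $J\subseteq A=K[z_1,\dots,z_m]$ be the ideal of Theorem~\ref{thm:MM}, and let $E=t_1(J)\ge d^{2^r}$. For large $n$ we have $E\ge D+3$.

Consider the submodule $M=(A/J)_{\ge D}$ of $A/J$. The quotient $C=(A/J)/M$ is concentrated in degrees below $D$, so the Koszul complex gives $t_i(C)\le D-1+i$. Therefore $\Tor_2(C,K)$ and $\Tor_3(C,K)$ vanish in degree $E$, and
\begin{equation}\label{eq:tor}
\Tor_2(M,K)_E\cong\Tor_2(A/J,K)_E\cong\Tor_1(J,K)_E\neq0 .
\end{equation}

We have $M=A_{\ge D}/J_{\ge D}$, and both $A_{\ge D}$ and $J_{\ge D}$ are generated in degree $D$. The map $\Tor_0(J_{\ge D},K)\to\Tor_0(A_{\ge D},K)$ is the inclusion $J_D\subseteq A_D$. So $\Tor_1(M,K)$ is a quotient of $\Tor_1(A_{\ge D},K)$, which is concentrated in degree $D+1$. The minimal presentation of $M$ thus has the form
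\[
A(-D-1)^b\xrightarrow{\ \Phi\ }A(-D)^a\longrightarrow M\longrightarrow0
\]
with a matrix $\Phi$ of linear forms. Here $a\le\dim A_D\le(D+1)^m$. The columns of $\Phi$ are linearly independent over $K$, so $b\le ma$. For large $n$ it follows that
\[
3ab\le3m(D+1)^{2m}\le n .
\]
By \eqref{eq:tor}, the module $\ker\Phi\subseteq A^b$ has a minimal generator of degree $E-D-1$. For large $n$,
\[
E-D-1\ge\tfrac12d^{2^r}\ge n^{2^r/(4m)}.
\]
With $\eta=1/(2c)$ we have $2^r/(4m)\ge2^{\eta m}$ for all $m$ above some absolute constant $m_0$.

Finally, $\Phi\neq0$. After multiplying $\Phi$ on both sides by general invertible matrices over $K$, all its entries are nonzero. This does not change the kernel up to isomorphism.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}
The idea is to store one matrix entry at each point of an $a\times b$ grid, and to look at pairs of polynomials $F_1,F_2$ on this grid. At the point $(i,j)$, a quadric forces the two values to be $z_0g_{ij}$ and $\Phi_{ij}g_{ij}$ for some $g_{ij}$, up to constants. The linear spaces restrict $F_1$ so that $g_{ij}$ cannot depend on $i$. They restrict $F_2$ so that its values satisfy one linear relation along each row. These relations are the equations $\Phi g=0$.

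\begin{proof}
Put $A'=A[z_0]$ and $S=A'[u_0,u_1,v_0,v_1,w_1,w_2]$. This ring has $m+7$ variables. Choose $2a-1$ distinct elements $\alpha_1,\dots,\alpha_a,\alpha'_1,\dots,\alpha'_{a-1}$ of $K$, and $b$ distinct elements $\beta_1,\dots,\beta_b$. Put
\[
P(u)=\prod_{i<a}(u-\alpha'_i),\qquad c_j=\prod_{l\neq j}(\beta_j-\beta_l),\qquad
q_{ij}=P(\alpha_i)\,z_0w_1+c_j\Phi_{ij}\,w_2 .
\]
The constants $P(\alpha_i)$ and $c_j$ are nonzero, and the linear forms $z_0,w_1,\Phi_{ij},w_2$ are independent. So $q_{ij}$ is irreducible. Let $X$ be the arrangement whose members have the prime ideals
\begin{align*}
Q_{ij}&=(u_1-\alpha_iu_0,\ v_1-\beta_jv_0,\ q_{ij})&&(1\le i\le a,\ 1\le j\le b),\\
L_i&=(u_1-\alpha'_iu_0,\ w_2)&&(1\le i<a),\\
L_0&=(v_0,\ w_1).
\end{align*}
These ideals are homogeneous in each of the groups $u,v,w,z$. We compute the strand of $I(X)$ in degree $(a-1,b-1,1)$ with respect to $(u,v,w)$.

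An element of $S$ of this degree has the form $F=F_1w_1+F_2w_2$. By setting $u_0=v_0=1$, we identify $F_1$ and $F_2$ with polynomials in $u,v$ over $A'$, of degree less than $a$ in $u$ and less than $b$ in $v$. Such a polynomial can take arbitrary values in $A'$ at the points $(\alpha_i,\beta_j)$, and it is determined by these values.

\medskip\noindent\textbf{Claim 1:} $F$ lies in $L_1\cap\dots\cap L_{a-1}$ if and only if $F_1=P(u)G(v)$ for some $G\in A'[v]$ of degree less than $b$.

Indeed, $F\in L_i$ means that $F_1(\alpha'_i,v)=0$, and $F_1$ has degree at most $a-1$ in $u$.

\medskip\noindent\textbf{Claim 2:} $F$ lies in $L_0$ if and only if $\sum_jF_2(\alpha_i,\beta_j)/c_j=0$ for all $1\le i\le a$.

Indeed, $F\in L_0$ means that the coefficient of $v^{b-1}$ in $F_2$ is zero. By Lagrange interpolation this coefficient is $\sum_jF_2(u,\beta_j)/c_j$. It has degree less than $a$ in $u$, so it is zero exactly when it vanishes at $\alpha_1,\dots,\alpha_a$.

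\medskip\noindent\textbf{Claim 3:} $F$ lies in $Q_{ij}$ if and only if there is $g_{ij}\in A'$ with
\[
F_1(\alpha_i,\beta_j)=P(\alpha_i)z_0\,g_{ij},\qquad F_2(\alpha_i,\beta_j)=c_j\Phi_{ij}\,g_{ij}.
\]
Indeed, modulo the two linear generators of $Q_{ij}$, the form $F$ becomes
\[
u_0^{a-1}v_0^{b-1}\bigl(F_1(\alpha_i,\beta_j)w_1+F_2(\alpha_i,\beta_j)w_2\bigr).
\]
This is divisible by $q_{ij}$ exactly when the bracket is. The quotient of the bracket by $q_{ij}$ then has degree zero in $w$, so it lies in $A'$.

\medskip
Now let $F\in I(X)$. Claims 1 and 3 give $z_0g_{ij}=G(\beta_j)$, so $g_j:=g_{ij}$ does not depend on $i$. Claims 2 and 3 then give $\sum_j\Phi_{ij}g_j=0$ for every $i$.

Conversely, let $g\in(A')^b$ satisfy $\Phi g=0$. Define $G$ and $F_2$ by the values $G(\beta_j)=z_0g_j$ and $F_2(\alpha_i,\beta_j)=c_j\Phi_{ij}g_j$, and put $F_1=PG$. By the three claims, $F\in I(X)$.

The two constructions are inverse to each other. The map $g\mapsto F$ is $A'$-linear and raises the degree in $z$ by one. Since $A'$ is free over $A$, the kernel of $\Phi$ on $(A')^b$ is $\ker\Phi\otimes_AA'$, and it has the same minimal generators as $\ker\Phi$. This proves the isomorphism, and Lemma~\ref{lem:strand} gives $t_0(I(X))\ge t_0(\ker\Phi)+1$.
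\end{proof}

\section{A Lower Bound for Surfaces in $\PP^4$}
Theorem~\ref{thm:lower} needs a large ambient space. In this section we give a direct construction in $\PP^4$ that does not use Theorem~\ref{thm:MM}. We let $n$ points move linearly in a plane, where $n$ is chosen so that exactly one curve of degree $k$ passes through them. The equation of this moving curve is the generator of high degree.

\begin{theorem}\label{thm:P4}
Let $k\ge2$ and $n=k(k+3)/2$. There are $n$ smooth quadric surfaces in $\PP^4$, all containing a common line, such that the ideal of their union has a minimal generator of degree $k(n+1)$.
\end{theorem}
\begin{proof}
There are $n+1$ monomials of degree $k$ in three variables. For $p_1,\dots,p_{n+1}\in K^3$, let $\Delta(p_1,\dots,p_{n+1})$ be the determinant whose $i$-th row lists the values of these monomials at $p_i$. It is alternating, and it is homogeneous of degree $k$ in each $p_i$.

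\medskip\noindent\textbf{Claim:} The polynomial $\Delta$ is irreducible.

Choose an irreducible ternary form $f$ of degree $k$. The forms of degree $k$ restrict to an $n$-dimensional space of functions on the cone $\{f=0\}$. So there are points $\bar p_1,\dots,\bar p_n$ on this cone that impose independent conditions, and then $\Delta(\bar p_1,\dots,\bar p_n,y)$ is a nonzero multiple of $f(y)$. All factors of $\Delta$ are homogeneous in $p_{n+1}$. Hence exactly one factor in the prime factorization of $\Delta$ involves $p_{n+1}$. By symmetry the same holds for each $p_i$.

The prime factors therefore define a partition of $\{1,\dots,n+1\}$. This partition is invariant under all permutations, so it is a single block or it consists of singletons. In the second case $\Delta=\prod_if_i(p_i)$ with nonzero $f_i$. This is impossible, because $\Delta$ vanishes identically for $p_1=p_2$. The claim follows.

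\medskip
The coefficients of $\Delta(p_1,\dots,p_n,y)$ as a form in $y$ are the signed maximal minors of the first $n$ rows. By the claim they have no common factor. So their common zero set in $\PP^{3n-1}$ has codimension at least two, and a general line misses it. Write such a line as
\[
p_i(z)=z_0a_i+z_1b_i\qquad(1\le i\le n)
\]
with $a_i,b_i\in K^3$. All the minors vanish when some $p_i$ is zero, so $a_i$ and $b_i$ are linearly independent.

Use coordinates $(y,z)=(y_0,y_1,y_2,z_0,z_1)$ on $\PP^4$, and define
\[
X_i=\{(\lambda a_i+\mu b_i,\ z)\mid\lambda z_1=\mu z_0\}.
\]
This is a smooth quadric surface in a hyperplane, and it contains the line $\{y=0\}$. Its ideal is homogeneous in $y$ and in $z$. The points $(\tau p_i(z),z)$ with $\tau\in K$ are dense in its affine cone. So a bihomogeneous form $G(y,z)$ vanishes on $X_i$ if and only if $G(p_i(z),z)=0$.

Let $I$ be the ideal of $X_1\cup\dots\cup X_n$, and let $A=K[z_0,z_1]$. The strand $I_{[k]}$ is the kernel of the $n\times(n+1)$ matrix over $A$ that evaluates the monomials of degree $k$ at $p_1(z),\dots,p_n(z)$. By the choice of the line, the maximal minors of this matrix have no common zero on $\PP^1$. In particular the $X_i$ are distinct. The kernel has rank one, and since the minors are coprime, it is generated by the vector of signed minors. Thus
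\[
I_{[k]}=A\cdot F,\qquad F=\Delta(p_1(z),\dots,p_n(z),y),
\]
and $F$ has degree $k$ in $y$ and degree $nk$ in $z$.

For $l<k$ we have $I_{[l]}=0$. Otherwise a nonzero $G\in I_{[l]}$ would give two $A$-independent elements $y_0^{k-l}G$ and $y_1^{k-l}G$ of $I_{[k]}$. So $I$ is zero in the bidegrees $(k-1,nk)$ and $(k,nk-1)$. Hence $F$ is a minimal generator of $I$, and its degree is $k(n+1)$.
\end{proof}

For $k=2$ we obtain five smooth quadric surfaces whose union needs an equation of degree $12$, while the sum of their regularities is $10$. This union is reduced, equidimensional and connected in codimension one. For such schemes the Eisenbud--Goto bound would be $\deg-\operatorname{codim}+1=9$. That bound does hold for connected reduced curves \cite{Gia}.

\section{Arrangements with Few Members Through a Curve}
We now show that superlinear growth requires a curve that lies on many members. Like Derksen and Sidman \cite{DS02,DS04}, we compare an arrangement with the ones obtained by leaving out members. The comparison uses a complex that is exact outside a finite set. This device is due to Gruson, Lazarsfeld and Peskine \cite{GLP} and was applied to products of ideal sheaves by Sidman \cite{Sid}.

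\begin{theorem}\label{thm:curve}
Let $N,h\ge1$. Let $I_1,\dots,I_n\subseteq K[x_0,\dots,x_N]$ be nonzero proper saturated homogeneous ideals, where $I_i$ is generated in degrees at most $d_i\le\delta$. Suppose that every irreducible curve in $\PP^N$ lies in at most $h$ of the sets $X_i=V(I_i)$. Then
\[
\reg(I_1\cap\dots\cap I_n)\le d_1+\dots+d_n+C,\qquad C=\bigl(2(h\delta^N+N+\delta)\bigr)^{2^{N+1}}.
\]
\end{theorem}
\begin{proof}
For nonempty $T\subseteq\{1,\dots,n\}$, let $\mathcal I_T$ be the sheaf of $\bigcap_{i\in T}I_i$. For any index set $T$, put $d_T=\sum_{i\in T}d_i$. An intersection of saturated ideals is saturated, so it has the same regularity as its sheaf. We show by induction on $|T|$ that $\mathcal I_T$ is $(d_T+C)$-regular. For $|T|\le h\delta^N+N$ this follows from Theorem~\ref{thm:upper}. Let $|T|>h\delta^N+N$.

\medskip\noindent\textbf{Claim:} There are distinct $j_1,\dots,j_N\in T$ and forms $f_l\in I_{j_l}$ of degree $d_{j_l}$ such that $V(f_1,\dots,f_N)$ is finite.

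Suppose that $f_1,\dots,f_l$ have been chosen, where $0\le l<N$, and that $V(f_1,\dots,f_l)$ has pure dimension $N-l$. By B\'ezout's theorem it has at most $\delta^l$ components. Each component contains a curve, so it lies in at most $h$ of the $X_i$. As $h\delta^l+l<|T|$, there is an unused index $j\in T$ such that $X_j$ contains none of the components. The forms of degree $d_j$ in $I_j$ cut out $X_j$ as a set. So a general one vanishes on no component, and we take it as $f_{l+1}$. This proves the claim.

\medskip
For $0\le q\le N$ put
\[
\mathcal E_q=\bigoplus_{Q\subseteq\{j_1,\dots,j_N\},\ |Q|=q}\mathcal I_{T\setminus Q}(-d_Q).
\]
Since $f_l\in I_{j_l}$, these sheaves form a subcomplex
\[
0\longrightarrow\mathcal E_N\longrightarrow\dots\longrightarrow\mathcal E_1\longrightarrow\mathcal E_0=\mathcal I_T\longrightarrow0
\]
of the Koszul complex of $f_1,\dots,f_N$. At a point where $f_l\neq0$, the ideal $I_{j_l}$ is locally the unit ideal. There the complex is the mapping cone of the isomorphism given by $f_l$, so it is exact. Hence all homology sheaves have finite support.

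Fix $p\ge1$ and put $t=d_T+C-p$. We have to show that $H^p(\mathcal E_0(t))=0$. For $q\ge1$, the summands of $\mathcal E_q(t)$ are $\mathcal I_{T\setminus Q}(d_{T\setminus Q}+C-p)$. An $r$-regular sheaf $\mathcal F$ satisfies $H^s(\mathcal F(e))=0$ for all $s\ge1$ and $e\ge r-s$. So the induction hypothesis gives
\begin{equation}\label{eq:van}
H^{p+q-1}(\mathcal E_q(t))=0\qquad(1\le q\le N).
\end{equation}
Let $\mathcal B_q\subseteq\mathcal Z_q\subseteq\mathcal E_q$ be the boundaries and the cycles. As $\mathcal Z_q/\mathcal B_q$ has finite support, $H^{p+q}(\mathcal Z_q(t))$ is a quotient of $H^{p+q}(\mathcal B_q(t))$. By \eqref{eq:van} and the sequence
\[
0\longrightarrow\mathcal Z_q\longrightarrow\mathcal E_q\longrightarrow\mathcal B_{q-1}\longrightarrow0,
\]
the group $H^{p+q-1}(\mathcal B_{q-1}(t))$ embeds into $H^{p+q}(\mathcal Z_q(t))$. Starting from $\mathcal B_N=0$, descending induction gives $H^{p+q}(\mathcal Z_q(t))=0$ for all $q$. The case $q=0$ is the required vanishing.
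\end{proof}

The constant $C$ is independent of $n$ and polynomial in $h$. Theorem~\ref{thm:lower}, applied with $n=h$, shows that the degree of this polynomial has to be exponential in $N$.

\begin{corollary}\label{cor:class}
Fix $N\ge1$, $\delta\ge1$ and $e\ge0$. Consider arrangements in $\PP^N$ with $n$ members, each of dimension at most $e$ and with ideal generated in degrees at most $\delta$. Their regularity is $O(n)$ if and only if $\delta=1$, or $e\le1$, or $N\le3$.
\end{corollary}
\begin{proof}
We may assume that no member is contained in another. The case $\delta=1$ is \eqref{eq:linear}. For $e\le1$, Theorem~\ref{thm:curve} applies with $h=1$.

Let $N\le3$. Let $f$ be the product of the equations of the members that are hypersurfaces, and let $I'$ be the ideal of the remaining members. These have dimension at most one, and $f$ vanishes identically on none of them. So the ideal of the arrangement is $(f)\cap I'=fI'$, and its regularity is $\deg f+\reg I'=O(n)$.

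In the remaining case we have $\delta\ge2$, $e\ge2$ and $N\ge4$. Embed the arrangements of Theorem~\ref{thm:P4} linearly in $\PP^N$. This does not change their regularity, which is not $O(n)$.
\end{proof}

\section{Products of Ideals}
Finally we turn to the second bound in \eqref{eq:linear}. A product of $n$ ideals generated in degrees at most two is generated in degrees at most $2n$, so the large degrees have to appear among the relations. We again place $\ker\Phi$ in a strand. This time partial fractions take over the role of interpolation.

\begin{theorem}\label{thm:product}
For every $N\ge N_0$ and all sufficiently large $n$, there are at most $n$ ideals in $N+1$ variables, each generated by a regular sequence of two forms of degree at most two, whose product $\Pi$ satisfies
\[
\reg\Pi\ge t_1(\Pi)-1\ge n^{2^{\varepsilon N}}.
\]
\end{theorem}
\begin{proof}
Take the $a\times b$ matrix $\Phi$ over $A=K[z_1,\dots,z_m]$ from Lemma~\ref{lem:matrix}, with $m=N-4$. We work in $S=A[x_0,x_1,w_1,w_2,w_3]$, which has $N+1$ variables.

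Let $\nu$ run over all row indices $i$ and all pairs $(i,j)$, where $1\le i\le a$ and $1\le j\le b$. Choose distinct elements $\gamma_\nu\in K$, and put $\ell_\nu=x_1-\gamma_\nu x_0$. For $1\le i<a$, let $\omega_i=w_1$ if $i$ is odd and $\omega_i=w_2$ if $i$ is even. Put $\omega_0=\omega_a=0$ and
\[
q_{ij}=z_1(\omega_i-\omega_{i-1})+\Phi_{ij}w_3 .
\]
For each pair $(i,j)$ we take the ideals
\[
(x_0\ell_{ij},\ q_{ij}),\qquad(\ell_i\ell_{ij},\ w_3),\qquad\text{and, if $i<a$,}\quad(\ell_{ij}\ell_{i+1,j},\ \omega_i).
\]
List them as $(g_1,h_1),\dots,(g_s,h_s)$, where $s\le3ab\le n$. Each $g_l$ is a quadratic form in $x$. Each $h_l$ is nonzero, linear in $w$, and does not involve $x$. So $g_l,h_l$ is a regular sequence. Let $\Pi$ be the product of these ideals. It is homogeneous in each of the groups $x,w,z$.

Let $W$ be the strand of $\Pi$ of degree $2s-2$ in $x$ and degree one in $w$. The ideal $\Pi$ is generated by the products that pick $g_l$ or $h_l$ for each $l$. The product $g_1\cdots g_s$ has degree $2s$ in $x$, and a product with two or more factors $h_l$ has degree at least two in $w$. Neither kind contributes to $W$. Hence $W$ is the $A$-span of the $s$ elements $h_l\prod_{l'\neq l}g_{l'}$.

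Divide the elements of $W$ by $g_1\cdots g_s$ and set $x_0=1$. This map is $A$-linear and injective. Put $e_\nu=1/(x_1-\gamma_\nu)$. For $\nu\neq\nu'$ we have
\[
e_\nu e_{\nu'}=\frac{e_\nu-e_{\nu'}}{\gamma_\nu-\gamma_{\nu'}} .
\]
So, up to nonzero scalars, the generators of $W$ become
\[
q_{ij}\,e_{ij},\qquad w_3\,(e_i-e_{ij}),\qquad\omega_i\,(e_{i+1,j}-e_{ij}).
\]
Consider a combination of them with coefficients $f_{ij},\sigma_{ij},\tau_{ij}\in A$, in this order. The elements $w_le_\nu$ are linearly independent over $A$, and consecutive nonzero $\omega_i$ are different variables. Comparing the coefficients of $w_3e_{ij}$, $w_3e_i$, $\omega_ie_{ij}$ and $\omega_ie_{i+1,j}$, we see that the combination is zero if and only if
\[
\sigma_{ij}=\Phi_{ij}f_{ij},\qquad\sum_j\sigma_{ij}=0,\qquad z_1f_{ij}=\tau_{ij}=z_1f_{i+1,j}\quad(i<a).
\]
The last equations say that $f_j:=f_{ij}$ does not depend on $i$. The first two then say that $\Phi f=0$. The coefficients $\sigma_{ij}$ and $\tau_{ij}$ are determined by $f$.

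We thus have an exact sequence of graded $A$-modules
\[
0\longrightarrow(\ker\Phi)(-1)\longrightarrow L\longrightarrow W\longrightarrow0,
\]
where $L$ is free with generators in degrees $0$ and $1$. In all degrees at least two, $\Tor_1(W,K)$ therefore agrees with $\Tor_0((\ker\Phi)(-1),K)$. With Lemma~\ref{lem:strand} we conclude that
\[
t_1(\Pi)\ge t_1(W)\ge t_0(\ker\Phi)+1\ge n^{2^{\eta m}}+1\ge n^{2^{\varepsilon N}}+1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCH} A.~Bagheri, M.~Chardin, and H.~T. H\`a.
The eventual shape of Betti tables of powers of ideals.
\emph{Math. Res. Lett.}, 20, 2013.

\bibitem{BS} D.~Bayer and M.~Stillman.
On the complexity of computing syzygies.
\emph{J. Symbolic Comput.}, 6, 1988.

\bibitem{Cav} G.~Caviglia.
Bounds on the Castelnuovo--Mumford regularity of tensor products.
\emph{Proc. Amer. Math. Soc.}, 135, 2007.

\bibitem{CS} G.~Caviglia and E.~Sbarra.
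Characteristic-free bounds for the Castelnuovo--Mumford regularity.
\emph{Compos. Math.}, 141, 2005.

\bibitem{CMT} M.~Chardin, N.~C. Minh, and N.~V. Trung.
On the regularity of products and intersections of complete intersections.
\emph{Proc. Amer. Math. Soc.}, 135, 2007.

\bibitem{Choe} J.~Choe.
Castelnuovo--Mumford regularity of unprojections and the Eisenbud--Goto regularity conjecture.
arXiv:2206.06151, 2022.

\bibitem{CH} A.~Conca and J.~Herzog.
Castelnuovo--Mumford regularity of products of ideals.
\emph{Collect. Math.}, 54, 2003.

\bibitem{CT} A.~Conca and M.~C. Tsakiris.
On the Castelnuovo--Mumford regularity of subspace arrangements.
arXiv:2402.02305, 2024.

\bibitem{CHT} S.~D. Cutkosky, J.~Herzog, and N.~V. Trung.
Asymptotic behaviour of the Castelnuovo--Mumford regularity.
\emph{Compositio Math.}, 118, 1999.

\bibitem{DS02} H.~Derksen and J.~Sidman.
A sharp bound for the Castelnuovo--Mumford regularity of subspace arrangements.
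\emph{Adv. Math.}, 172, 2002.

\bibitem{DS04} H.~Derksen and J.~Sidman.
Castelnuovo--Mumford regularity by approximation.
\emph{Adv. Math.}, 188, 2004.

\bibitem{EG} D.~Eisenbud and S.~Goto.
Linear free resolutions and minimal multiplicity.
\emph{J. Algebra}, 88, 1984.

\bibitem{Gia} D.~Giaimo.
On the Castelnuovo--Mumford regularity of connected curves.
\emph{Trans. Amer. Math. Soc.}, 358, 2006.

\bibitem{GLP} L.~Gruson, R.~Lazarsfeld, and C.~Peskine.
On a theorem of Castelnuovo, and the equations defining space curves.
\emph{Invent. Math.}, 72, 1983.

\bibitem{HK} J.~I. Han and S.~Kwak.
Surface counterexamples to the Eisenbud--Goto conjecture.
\emph{Trans. Amer. Math. Soc.}, 377, 2024.

\bibitem{HHT} X.~Hong, Y.-S. Huang, and M.~Tsakiris.
A sublinear bound for the regularity of subspace arrangements.
arXiv:2607.18892, 2026.

\bibitem{Kod} V.~Kodiyalam.
Asymptotic behaviour of Castelnuovo--Mumford regularity.
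\emph{Proc. Amer. Math. Soc.}, 128, 2000.

\bibitem{MM} E.~W. Mayr and A.~R. Meyer.
The complexity of the word problems for commutative semigroups and polynomial ideals.
\emph{Adv. Math.}, 46, 1982.

\bibitem{MP} J.~McCullough and I.~Peeva.
Counterexamples to the Eisenbud--Goto regularity conjecture.
\emph{J. Amer. Math. Soc.}, 31, 2018.

\bibitem{Sid} J.~Sidman.
On the Castelnuovo--Mumford regularity of products of ideal sheaves.
\emph{Adv. Geom.}, 2, 2002.

\bibitem{Ull} B.~Ullery.
Designer ideals with high regularity.
\emph{Math. Res. Lett.}, 21, 2014.

\end{thebibliography}

\end{document}
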